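# The norm of a quadratic semigroup on modulation and Lebesgue spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the $M^p\to M^r$ norm of every operator in the oscillator semigroup, for all $1\le p,r\le\infty$, up to a factor $C^d$ with $C$ absolute. The answer is an explicit monomial in five numbers, and the same formula holds on Lebesgue spaces. For every accretive quadratic operator we deduce the exact order of $\|e^{-tq^w}\|_{M^p\to M^r}$ as $t\to\infty$ and as $t\to0$, with no hypothesis on the singular space or the Hamilton map. We do the same for $L^p\to L^r$ in the whole class of quadratic semigroups that gain integrability. We also prove two-sided pointwise bounds for the Gabor matrix.

## 1. Introduction

Let $q(v)=v^TQv$, $Q=Q^T$, be a complex quadratic form on $\mathbb R^{2d}$ with $\operatorname{Re}Q\ge0$. Let $q^w$ be its Weyl quantization and $F=JQ$ its Hamilton map, where $J=\begin{pmatrix}0&I\\-I&0\end{pmatrix}$. Put
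$$S_0=\mathbb C^{2d},\qquad S_j=\bigcap_{0\le i<j}\ker\big(\operatorname{Re}Q\,(\operatorname{Im}F)^i\big),\qquad S=\bigcap_jS_j,\qquad \Lambda=\{0\}\times\mathbb C^d .$$
Thus $S$ is the complexified singular space of Hitrik and Pravda-Starov. We ask how large $e^{-tq^w}$ is, as a function of $t$, between modulation spaces and between Lebesgue spaces.

### 1.1. Previous results

- **On $L^2$.** Hitrik and Pravda-Starov [HP] proved exponential decay when $S$ is symplectic and proper. The rate for $S=0$ follows from [OPP]. Viola [V] computed the $L^2$ norm from the complex Hamilton flow.
- **On modulation spaces.** Cordero, Nicola and Trapasso [CNT] treated $\operatorname{Re}q=0$. Trapasso [T] bounded the $M^p\to M^p$ norm when $S$ is symplectic and $F$ is diagonalizable on its symplectic complement, and proved sharpness when $S=0$. Giacchi, Rodino and Tramontana [GRT] obtained norm estimates without these hypotheses. For $d=1$, Sang and Zhao [SZ] characterized boundedness of Gaussian operators between Fock spaces for all exponents.
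- **On Lebesgue spaces.** For $1<p\le r<\infty$, Lieb [L] reduced the norm of a nondegenerate Gaussian kernel to a supremum over Gaussians. For $S=0$ and $p\le r$, White [W] found the long-time rate. He also proved the short-time bound $t^{-(2k_0+1)d}$ and noted that it is not sharp. Here $k_0$ is the least integer with $S_{k_0+1}=S$. Alphonse and Bernier [AB] showed that $e^{-tq^w}:L^p\to L^r$ is bounded for all $p\le r$ if and only if $S\cap\Lambda=0$. They improved White's exponent, for example to $dk_0$ when $p=r$ and to $d(k_0+\frac12)$ when $(p,r)=(1,\infty)$.

To my knowledge, matching upper and lower bounds were known only in special cases. We obtain them in general, including the range $p>r$.

### 1.2. The norm formula

Let $H=-iJ$. For a complex symplectic matrix $K$ put
$$G=G(K)=K^*HK-H,\qquad G^\sharp=G(\bar K^{-1}),$$
and let $\mathrm{Sp}_+=\{K:G(K)\ge0\}$. Each $K\in\mathrm{Sp}_+$ is quantized by an operator $T_K$ of the oscillator semigroup, defined up to sign (see §2). In particular
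$$e^{-tq^w}=\pm T_{K_t},\qquad K_t=e^{tA},\qquad A=-2iF .$$

For $v=(y,\eta)\in\mathbb C^{2d}$ let $L_v=\eta\cdot x-y\cdot D_x$. For real $z$ let $\pi(z)=e^{iL_z}$, and let $\varphi=\pi^{-d/4}e^{-|x|^2/2}$. We treat two scales of spaces at once.

| scale | measure space $\Omega$ | atoms $e_z$ | $2d\times d$ matrix $E$ |
|---|---|---|---|
| $M^p$ | $\mathbb R^{2d},\ (2\pi)^{-d}dz$ | $\pi(z)\varphi$ | $E_M=2^{-1/2}\binom{-iI}{I}$ |
| $L^p$ | $\mathbb R^{d},\ dz$ | $\delta_z$ | $E_L=(2\pi)^{1/2}\binom{0}{I}$ |

In both cases $Vf(z)=\langle f,e_z\rangle$ defines an isometry $L^2(\mathbb R^d)\to L^2(\Omega)$, and the norm of $f$ in the scale is $\|Vf\|_{L^p(\Omega)}$.

Let $X$ and $Y$ each be one of these scales. Primes refer to $Y$, and we write $e=e_0$, $e'=e'_0$. For $K\in\mathrm{Sp}_+$ define
$$n=\prod_{\lambda\in\operatorname{spec}(\bar K^{-1}K),\ |\lambda|>1}|\lambda|^{-1/4},\qquad h=(\det G)^{-1/4},\qquad c=|\det E'^*HKE|^{-1/2},$$
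$$a=\det\big(E^*(H+G)E\big)^{-1/4},\qquad b=\det\big(E'^*(H+G^\sharp)E'\big)^{-1/4}.$$
Eigenvalues are always counted with multiplicity. If $a,b<\infty$, we shall see that $T=T_K$ satisfies
$$n=\|T\|_{L^2\to L^2},\quad h=\|T\|_{HS},\quad a=\|Te\|_2,\quad b=\|T^*e'\|_2,\quad c=|\langle Te,e'\rangle|. \tag{1}$$
Throughout,
$$\theta=\frac{ab}{nc},\qquad \alpha=\frac2p-1,\qquad\beta=\frac2r-1 .$$
We write $\lesssim$ and $\approx$ for bounds up to a factor $C^d$ with $C$ absolute. We write $\asymp$ for two-sided bounds with constants independent of $t$.

**Theorem 1.** *Let $K\in\mathrm{Sp}_+$ with $a,b<\infty$, which is automatic when $X=Y=M$. For all $1\le p,r\le\infty$,*
$$\|T_K\|_{X^p\to Y^r}\approx n\Big(\frac an\Big)^{\alpha}\Big(\frac bn\Big)^{-\beta}\times\begin{cases}\theta^{\max(\beta,-\alpha)},&p\le r,\\[2pt] \theta^{\max(\alpha,-\beta,0)}\,(h/n)^{\beta-\alpha},&p>r.\end{cases}$$
*In particular, for $p>r$ the operator is bounded if and only if $G>0$.*

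The constants do not depend on $K$, $p$ or $r$. This uniformity reduces every question about time dependence to linear algebra.

### 1.3. Long and short times

For an endomorphism $B$, let $\lambda_\pm(B)=\frac12\sum\max(\pm\operatorname{Re}\lambda,0)$, summed over its eigenvalues. Let $\mathcal J(B)$ be the list of sizes of its Jordan blocks with eigenvalue in $i\mathbb R$.

Let $S^\sigma$ be the symplectic orthogonal of $S$ and let $R=S\cap S^\sigma$. All three spaces are $A$-invariant. Define
$$\mu=\lambda_+(A|_{S^\sigma/R}),\qquad \ell=\lambda_+(A|_{S/R}),\qquad\rho_\pm=\lambda_\pm(A|_R),$$
$$\kappa=\frac14\sum_{m\in\mathcal J(A|_R)}m^2,\qquad\nu=\frac12\sum_{m\in\mathcal J(A)}\lfloor m^2/4\rfloor .$$

**Theorem 2.** *Let $\operatorname{Re}q\ge0$ and $t_0>0$. For $p\le r$ and $t\ge t_0$,*
$$\|e^{-tq^w}\|_{M^p\to M^r}\asymp t^{-\kappa(\alpha-\beta)}\,e^{(-\mu+\beta\rho_+-\alpha\rho_-)t}\,\big(t^{\nu-2\kappa}e^{\ell t}\big)^{\max(\beta,-\alpha)} .$$
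*For $p>r$ the norm is $\asymp e^{-\mu t}$ if $S=0$, and is infinite otherwise. If $S\cap\Lambda=0$, the same statements hold for $L^p\to L^r$.*

The setting of [T] has $R=0$ and $p=r$. Theorem 2 shows that the bound proved there is sharp and needs no diagonalizability.

For short times put
$$\Delta=2d+2\sum_{j\ge1}\dim S_j,\qquad\Delta_0=d+2\sum_{j\ge1}\dim(S_j\cap\Lambda).$$
Let $\omega$ be the order of vanishing at $t=0$ of the determinant of the upper right $d\times d$ block of $e^{tA}$.

**Theorem 3.** *Let $\operatorname{Re}q\ge0$ and $0<t\le1$.*

1. *If $p\le r$, then $\|e^{-tq^w}\|_{M^p\to M^r}\asymp1$. If $p>r$ and $S=0$, this norm is $\asymp t^{-\frac\Delta2(\frac1r-\frac1p)}$.*
2. *Suppose $S\cap\Lambda=0$. Then $\omega\le\Delta_0$ and $\|e^{-tq^w}\|_{L^p\to L^r}\asymp t^{-s}$, where*
$$s=\begin{cases}\frac{\Delta_0}2\big(\frac1p-\frac1r\big)+(\Delta_0-\omega)\max\big(\frac1r-\frac12,\ \frac12-\frac1p\big),&p\le r,\\[4pt] \frac{\Delta-\Delta_0}2\big(\frac1r-\frac1p\big)+(\Delta_0-\omega)\max\big(\frac1p-\frac12,\ \frac12-\frac1r,\ 0\big),&p>r,\ S=0.\end{cases}$$

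This gives the optimal exponent in the $L^p\to L^r$ bounds of White and of Alphonse and Bernier, for each individual $q$. In particular, for $p\ne2$ such a semigroup stays bounded on $L^p$ as $t\to0$ if and only if $\omega=\Delta_0$.

### 1.4. The Gabor matrix

**Theorem 4.** *Let $K\in\mathrm{Sp}_+$ and $X=Y=M$. For $w,z\in\mathbb R^{2d}$ put*
$$\mathcal E(w,z)=\min_{v\in\mathbb C^{2d}}\big(|z-v|^2+|w-Kv|^2+v^*Gv\big).$$
*Then $c\approx\det(I+K^*K)^{-1/4}$ and*
$$c\,e^{-\mathcal E(w,z)/2}\le|\langle T_K\pi(z)\varphi,\pi(w)\varphi\rangle|\le c\,e^{-\mathcal E(w,z)/4}.$$
*For Schwartz windows $g,\gamma$ and every $k\ge0$, we have $|\langle T_K\pi(z)g,\pi(w)\gamma\rangle|\le C_{k,g,\gamma}\,c\,(1+\mathcal E(w,z))^{-k}$, uniformly in $K$.*

The key to Theorem 1 is a doubling property (Lemma 7), which comes from the Schwarz–Pick lemma. It shows that the single function $|T|e$ nearly attains the norm on a whole triangle of exponents. For $p>r$ we use random sums of its translates.

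## 2. Preliminaries

### 2.1. The oscillator semigroup

Call a $2d\times d$ matrix $E=\binom{E_1}{E_2}$ a *positive frame* if $E^TJE=0$ and $E^*HE>0$. Following Hagedorn, associate with it the Gaussian
$$g_E(x)=(2\pi)^{-d/4}(\det E_1)^{-1/2}\exp\big(\tfrac i2x^TE_2E_1^{-1}x\big).$$
A Gaussian integral gives $|\langle g_E,g_{E'}\rangle|=|\det E'^*HE|^{-1/2}$.

We use the following standard facts; see [Hö, §5], [Ho] and [F, Ch. 5]. The operators $T_K$, $K\in\mathrm{Sp}_+$, are contractions on $L^2$ and are continuous on $\mathcal S$ and $\mathcal S'$. For real $K$ they are the unitary metaplectic operators. They form the semigroup generated by the operators $e^{-tq^w}=\pm T_{K_t}$, and
$$T_KT_{K'}=\pm T_{KK'},\quad T_K^*=\pm T_{\bar K^{-1}},\quad T_KL_v=L_{Kv}T_K,\quad T_Kg_E=\pm g_{KE}. \tag{2}$$
The last identity can be checked on the generators by differentiating in $t$.

Up to phases, $\varphi=g_{E_M}$, and $\delta_0$ is the limit in $\mathcal S'$ of $g_E$ for $E=\sqrt{2\pi}\binom{-i\varepsilon I}{I}\to E_L$. If $a<\infty$, then $KE$ is a positive frame, so $Te=g_{KE}$ up to a phase. The same applies to $T^*e'$. This proves the last three identities in (1), and shows that $0<c<\infty$.

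We call $K$ *strict* if $G>0$. In that case $G^\sharp=\overline{(K^{-1})^*GK^{-1}}>0$ as well, so $a,b<\infty$. Let $\mathfrak a_j=(x_j+iD_j)/\sqrt2$. The next lemma is well known (compare [Ho, V]); we include the short proof.

**Lemma 5.** *If $K$ is strict, there are metaplectic operators $U_1,U_2$ and numbers $\tau_j>0$ such that*
$$T_K=n\,U_1\Gamma U_2,\qquad\Gamma=\exp\Big(-\sum_j\tau_j\mathfrak a_j^*\mathfrak a_j\Big).$$
*Moreover, the first two identities in (1) hold.*

*Proof.* Let $W=\bar K^{-1}K$. Since $K^*H=H\bar K^{-1}$, we have $W=I+HG$. The matrix $HG$ is similar to the Hermitian matrix $G^{1/2}HG^{1/2}$, which has $d$ positive eigenvalues. So there are vectors $v_1,\dots,v_d$ with
$$Wv_j=e^{2\tau_j}v_j,\qquad \tau_j>0,\qquad v_i^*Hv_j=\delta_{ij}.$$
As $W$ is symplectic, $v_i^TJv_j=0$. As $\bar W=W^{-1}$, we have $W\bar v_j=e^{-2\tau_j}\bar v_j$.

The columns $u_j$ of $E_M$ satisfy the same orthogonality relations. Hence the map $\chi_2:v_j\mapsto u_j,\ \bar v_j\mapsto\bar u_j$ is real and symplectic. Define $\Sigma u_j=e^{\tau_j}u_j$ and $\Sigma\bar u_j=e^{-\tau_j}\bar u_j$. Then $W=\chi_2^{-1}\Sigma^2\chi_2$ and $\bar\Sigma=\Sigma^{-1}$. It follows that $\chi_1=K\chi_2^{-1}\Sigma^{-1}$ satisfies $\bar\chi_1^{-1}\chi_1=I$, so $\chi_1$ is real.

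The matrix $\Sigma$ is the time-one flow of $q=\frac12\sum\tau_j(x_j^2+\xi_j^2)$, so $T_\Sigma=\pm e^{-\sum\tau_j/2}\Gamma=\pm n\Gamma$. Finally,
$$\|T_K\|_{HS}^{-4}=\prod_j4\sinh^2\tau_j=|\det(W-I)|=\det G.\qquad\square$$

### 2.2. Gaussian kernels

Let $|u|$ be a nonzero multiple of $e^{-\Psi}$, where $\Psi$ is a positive definite quadratic form on $\mathbb R^k$ and $k\le4d$. Then $\|u\|_p^p=(2/p)^{k/2}\|u\|_2^2\|u\|_\infty^{p-2}$, so
$$\|u\|_p\approx\|u\|_2\,\big(\|u\|_2/\|u\|_\infty\big)^\alpha\qquad(1\le p\le\infty). \tag{3}$$

**Lemma 6.** *Let $T$ be a nonzero multiple of $T_K$ with $K$ strict. Then*
$$|\langle Te_z,e'_w\rangle|=|\langle Te,e'\rangle|\,e^{-\Psi(w,z)}$$
*for a positive definite quadratic form $\Psi$. For every $z$,*
$$\|Te_z\|_2\le\|Te\|_2,\qquad\|Te_z\|_{Y^r}\approx\|Te_z\|_2\left(\frac{\|Te\|_2}{|\langle Te,e'\rangle|}\right)^{\beta}.$$

*Proof.* By Lemma 5 and Mehler's formula, the integral kernel of $T$ is a centred Gaussian in $\mathcal S(\mathbb R^{2d})$. Hence $\langle Te_z,e'_w\rangle$ is a constant times the exponential of a quadratic form in $(w,z)$. Its $L^2$ norm is $\|T\|_{HS}<\infty$, so $\Psi$ is positive definite.

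Completing the square in $w$ shows that $|V'Te_z|$ is a translate of $|V'Te|$ multiplied by a factor at most $1$. Now apply (3). $\square$

### 2.3. The doubling lemma

**Lemma 7.** *Let $\Gamma$ be as in Lemma 5. Let each of $f,g$ be the image of $\varphi$ or $\delta_0$ under a metaplectic operator. Then for all $s,s'>0$,*
$$|\langle\Gamma^sf,g\rangle|\le\max(s/s',s'/s)^{d/2}\,|\langle\Gamma^{s'}f,g\rangle| .$$

*Proof.* Since $\Gamma^s$ maps $\mathcal S'$ to $\mathcal S$, we may pass to limits in $f$ and then in $g$. So we may assume both are centred Gaussians in $L^2$.

Their Bargmann transforms are multiples of $e^{\zeta^TZ\zeta/2}$ and $e^{\zeta^TZ'\zeta/2}$, with $Z,Z'$ symmetric and of norm less than $1$. The inner product of these two functions is $\det(I-Z\bar Z')^{-1/2}$ [F, App. A]. The operator $\Gamma^s$ acts by the substitution $\zeta\mapsto e^{-s\tau}\zeta$, where $\tau=\operatorname{diag}(\tau_j)$. Thus $|\langle\Gamma^sf,g\rangle|$ is a constant times $|u(s)|^{-d/2}$, where
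$$u(s)=\exp\Big(\frac1d\operatorname{tr}\log\big(I-e^{-s\tau}Ze^{-s\tau}\bar Z'\big)\Big).$$

For $\operatorname{Re}s>0$ the matrix $e^{-s\tau}Ze^{-s\tau}\bar Z'$ has norm less than $1$. So $u$ is holomorphic there and $|\arg u|<\pi/2$. In other words, $u$ maps the right half-plane into itself. The Schwarz–Pick lemma gives $|u'(s)|\le\operatorname{Re}u(s)/\operatorname{Re}s$. Hence $\big|\frac d{ds}\log|u(s)|\big|\le1/s$ for $s>0$, and we integrate. $\square$

## 3. Proof of Theorem 1

In Steps 1–4, $K$ is strict. The formula is homogeneous in the quantities (1), so we replace $T_K$ by $T=U_1\Gamma U_2$ and take $n=1$. Let $P=|T|=U_2^*\Gamma U_2$.

We have $a^2=\langle P^2e,e\rangle$, $\|TPe\|_2^2=\langle P^4e,e\rangle$ and $TP=U_1\Gamma^2U_2$. Lemma 7 therefore gives
$$\langle Pe,e\rangle\approx a^2,\qquad\|TPe\|_2\approx a,\qquad|\langle TPe,e'\rangle|\approx c. \tag{4}$$
Since $|\langle TPe,e'\rangle|\le ab$, it follows that $\theta\gtrsim1$.

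Let $N(\alpha,\beta)$ be the $L^p(\Omega)\to L^r(\Omega')$ norm of $V'TV^*$, the integral operator with kernel $\langle Te_z,e'_w\rangle$. We have $V^*V=I$. The operator $VV^*$ is either the identity or has a kernel of modulus $e^{-|z-w|^2/4}$, so its norm on $L^p(\Omega)$ is at most $2^d$. Hence
$$\|T\|_{X^p\to Y^r}\le N(\alpha,\beta)\le2^d\|T\|_{X^p\to Y^r}.$$
By the Riesz–Thorin theorem, $\log N$ is convex on $[-1,1]^2$.

Let $\Phi(\alpha,\beta)$ be the right-hand side in Theorem 1. The function $\log\Phi$ is continuous, and it is affine on each of five cells covering the square:

| cell | $\Phi/(a^\alpha b^{-\beta})$ |
|---|---|
| I: $-\alpha\le\beta\le\alpha$ | $\theta^\beta$ |
| I′: $\beta\le\alpha\le-\beta$ | $\theta^{-\alpha}$ |
| II: $0\le\alpha\le\beta$ | $\theta^\alpha h^{\beta-\alpha}$ |
| II′: $\alpha\le\beta\le0$ | $\theta^{-\beta}h^{\beta-\alpha}$ |
| III: $\alpha\le0\le\beta$ | $h^{\beta-\alpha}$ |

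Passing to $T^*$ exchanges $X$ with $Y$, $a$ with $b$, and $(\alpha,\beta)$ with $(-\beta,-\alpha)$. This duality preserves $N$ and $\Phi$, and exchanges I with I′ and II with II′.

**Step 1: the upper bound.** By convexity it suffices to prove $N\lesssim\Phi$ at the seven vertices of the cells. Clearly $N(0,0)=1$. By Lemma 6,
$$N(1,\beta)\le\sup_z\|Te_z\|_{Y^r}\approx a(a/c)^\beta=\Phi(1,\beta).$$
Together with duality, this covers $(1,1)$, $(1,-1)$ and $(-1,-1)$.

The Gaussian kernel $\langle Pe_z,e_w\rangle$ has $L^2$ norm $h$ and supremum $\langle Pe,e\rangle\approx a^2$. By (3), its $L^1$ norm is $\approx h^2/a^2$. Therefore
$$\|P^{1/2}V^*u\|_2^2=\langle VPV^*u,u\rangle\lesssim(h/a)^2\|u\|_\infty^2 .$$
The same argument for $T^*$ gives, by duality, $\|V'|T^*|^{1/2}\|_{L^2\to L^1}\lesssim h/b$. Now write
$$V'TV^*=\big(V'|T^*|^{1/2}\big)\,U_1U_2\,\big(P^{1/2}V^*\big).$$
Each factor is also an $L^2$ contraction. Hence
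$$N(-1,0)\lesssim h/a,\qquad N(0,1)\lesssim h/b,\qquad N(-1,1)\lesssim h^2/(ab).$$
These are the values of $\Phi$ at the remaining three vertices.

**Step 2: the lower bound on I.** Let $\psi_z=Pe_z/\|Pe_z\|_2$. Apply Lemma 6 to $P$ and to $TP$, and use (4). For all $z$, $p$ and $r$ we get
$$\|\psi_z\|_{X^p}\approx a^{-\alpha},\qquad\|T\psi_z\|_{Y^r}\approx(\theta/b)^\beta\,\|T\psi_z\|_2 . \tag{5}$$
Since $\|T\psi_0\|_2\approx1$, testing on $\psi_0$ gives $N\gtrsim a^\alpha(\theta/b)^\beta$ on the whole square. This is the required bound on I. At $(0,1)$, comparison with Step 1 also gives
$$\theta\lesssim h. \tag{6}$$

**Step 3: the lower bound on II.** Choose $z\in\Omega$ at random with probability density $\|Pe_z\|_2^2/h^2$. For every $g\in L^2$,
$$\mathbb E|\langle\psi_z,g\rangle|^2=h^{-2}\int_\Omega|\langle e_z,Pg\rangle|^2=h^{-2}\|Pg\|_2^2. \tag{7}$$
Similarly,
$$\mathbb E\|T\psi_z\|_2^2=\frac{\operatorname{tr}P^4}{\operatorname{tr}P^2}=\prod_j(1+e^{-2\tau_j})^{-1}\in[2^{-d},1].$$
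Let $z_1,\dots,z_m$ be independent copies of $z$, and let $\epsilon_1,\dots,\epsilon_m$ be independent random signs, independent of the $z_k$. Put
$$f=\sum_{k=1}^m\epsilon_k\psi_{z_k}.$$
Then $\mathbb E\|Tf\|_2^2\approx m$.

Independent, identically distributed, symmetric complex variables $\xi_k$ satisfy
$$\mathbb E\Big|\sum_{k=1}^m\xi_k\Big|^4\le m\,\mathbb E|\xi_1|^4+3m^2\big(\mathbb E|\xi_1|^2\big)^2. \tag{8}$$
Apply this to $V'Tf(w)$ and integrate in $w$. By (5), $\|T\psi_z\|_{Y^4}^4\lesssim b^2/\theta^2$. By (7) and Lemma 6,
$$\mathbb E|V'T\psi_z(w)|^2=h^{-2}\|PT^*e'_w\|_2^2\le b^2/h^2,$$
and the integral of the left side in $w$ is at most $1$. Consequently, if $m\ge(h/\theta)^2$,
$$\mathbb E\|Tf\|_{Y^4}^4\lesssim m\,b^2/\theta^2+m^2b^2/h^2\lesssim m^2b^2/h^2 .$$

For $1\le r\le2$, Hölder's inequality gives $\|u\|_r\ge\|u\|_2(\|u\|_2/\|u\|_4)^{2\beta}$. Apply it to $u=V'Tf$ on the product of $\Omega'$ with the probability space. This yields
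$$\big(\mathbb E\|Tf\|_{Y^r}^r\big)^{1/r}\gtrsim m^{1/2}(h/b)^\beta\qquad\big(r\le2,\ m\ge(h/\theta)^2\big). \tag{9}$$
On the other hand, for $r\le p<\infty$,
$$\big(\mathbb E\|Tf\|_{Y^r}^r\big)^{1/r}\le N(\alpha,\beta)\,\big(\mathbb E\|f\|_{X^p}^p\big)^{1/p}. \tag{10}$$

On II we have $r\le p\le2$. For scalars $c_k$ we then have $\mathbb E|\sum\epsilon_kc_k|^p\le(\sum|c_k|^2)^{p/2}\le\sum|c_k|^p$. With (5), this gives
$$\big(\mathbb E\|f\|_{X^p}^p\big)^{1/p}\lesssim m^{1/p}a^{-\alpha}=m^{1/2}(m^{1/2}/a)^\alpha .$$
Take $m=\lceil(h/\theta)^2\rceil$, which is $\approx(h/\theta)^2$ by (6). Then (9) and (10) give $N\gtrsim(h/b)^\beta(a\theta/h)^\alpha=\Phi$ on II. The cells I′ and II′ follow by duality.

**Step 4: the lower bound on III.** By (5), $\|\psi_z\|_{X^4}^4\approx a^2$. By (7) and Lemma 6, $\mathbb E|V\psi_z(w)|^2\le a^2/h^2$. So (8) gives
$$\mathbb E\|f\|_{X^4}^4\lesssim m\,a^2+m^2a^2/h^2.$$
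Take $m\ge\max(h^2,h^2/\theta^2)$, $p=4$ and $r=4/3$. Then (9) and (10) give
$$N(-\tfrac12,\tfrac12)\gtrsim(h/a)^{1/2}(h/b)^{1/2}=\Phi(-\tfrac12,\tfrac12).$$

The point $o=(-\frac12,\frac12)$ is the centre of the square III. For $\zeta\in$ III put $\zeta'=2o-\zeta$. Convexity and Step 1 give
$$\Phi(\zeta)\Phi(\zeta')=\Phi(o)^2\lesssim N(o)^2\le N(\zeta)N(\zeta')\lesssim N(\zeta)\Phi(\zeta').$$
Thus $N\gtrsim\Phi$ on III. This proves the theorem for strict $K$.

**Step 5: general $K$.** We return to $T=T_K$. Let $O_\varepsilon=e^{-\varepsilon(x^2+D_x^2)}$ and $T_\varepsilon=O_\varepsilon TO_\varepsilon$. The matrix of $T_\varepsilon$ is $e^{2\varepsilon H}Ke^{2\varepsilon H}$. It is strict, because $G(e^{2\varepsilon H})>0$ and
$$G(KK')=K'^*G(K)K'+G(K').$$
As $\varepsilon\to0$, its five numbers converge to those of $K$, where $h=\infty$ is allowed. The $O_\varepsilon$ are $L^2$ contractions tending strongly to $I$. So the identities (1) and the bound $\theta\gtrsim1$ pass to the limit.

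The operator $O_\varepsilon$ is a contraction on $L^p$, because its kernel is dominated by the heat kernel. It has norm $\lesssim1$ on $M^p$, by the strict case with $a=b=c=n=e^{-d\varepsilon}$. Hence $\|T_\varepsilon\|_{X^p\to Y^r}\lesssim\|T\|_{X^p\to Y^r}$. This gives the lower bound for $T$, including unboundedness when $p>r$ and $\det G=0$.

It remains to prove the upper bound for $p\le r$. We have $T_\varepsilon f\to Tf$ in $\mathcal S'$, and the closed balls of $Y^r$ are closed in $\mathcal S'$ unless $Y^r=L^1$. So $\|Tf\|_{Y^r}\le\liminf\|T_\varepsilon f\|_{Y^r}$. If $Y^r=L^1$, this inequality still holds for $f\in\mathcal S$, since then $Tf\in\mathcal S$. In that case $p=1$, and $\mathcal S$ is dense in $X^1$. $\square$

## 4. Proof of Theorem 4

Write $v=E_Mv_++\bar E_Mv_-$. These coordinates are unitary, and
$$v^*Hv=|v_+|^2-|v_-|^2,\qquad L_v=v_+\cdot\mathfrak a+v_-\cdot\mathfrak a^* .$$
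The real vectors are those with $v_-=\bar v_+$. For $v'=Kv$,
$$0\le v^*Gv=|(v'_+,v_-)|^2-|(v'_-,v_+)|^2 .$$
So $v\mapsto u=(v'_+,v_-)$ is bijective, and $\Pi u=(v'_-,v_+)$ defines a contraction $\Pi$. This is the Potapov–Ginzburg transform of $K$.

**The amplitude.** In these coordinates the block $K_{++}$ is invertible and $c=|\det K_{++}|^{-1/2}$. Let $\tilde K=K_{--}-K_{-+}K_{++}^{-1}K_{+-}$. Then
$$K=\begin{pmatrix}I&0\\K_{-+}K_{++}^{-1}&I\end{pmatrix}\begin{pmatrix}K_{++}&0\\0&\tilde K\end{pmatrix}\begin{pmatrix}I&K_{++}^{-1}K_{+-}\\0&I\end{pmatrix}.$$
Up to sign, $K_{++}^{-1}$, $\tilde K$, $K_{-+}K_{++}^{-1}$ and $K_{++}^{-1}K_{+-}$ are the four blocks of $\Pi$, so they are contractions. The outer factors and their inverses thus have norm at most $2$. The singular values of $K_{++}$ are at least $1$, and those of $\tilde K$ are at most $1$. Hence $\det(I+K^*K)\approx|\det K_{++}|^2=c^{-4}$.

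**The exponent.** Let $\phi_\zeta=e^{i\zeta\cdot\mathfrak a^*}\varphi$. Then
$$\mathfrak a\phi_\zeta=i\zeta\phi_\zeta,\qquad \mathfrak a^*\phi_\zeta=-i\partial_\zeta\phi_\zeta,\qquad \pi(z)\varphi=e^{-|z|^2/4}\phi_{z_-}.$$
Consider the entire function $k(Z)=\langle T_K\phi_\zeta,\phi_{\bar\xi}\rangle$ of $Z=(\xi,\zeta)$. The relation $T_KL_v=L_{v'}T_K$ becomes
$$u\cdot\nabla k(Z)=(\Pi u\cdot Z)\,k(Z)\qquad\text{for all }u.$$
Since $|k(0)|=c\ne0$, it follows that $k(Z)=k(0)e^{Z\cdot\Pi Z/2}$ and that $\Pi$ is symmetric.

Put $Z=(w_+,z_-)$ and $\mathcal RZ=\overline{\Pi Z}$. The map $\mathcal R$ is a real-linear contraction, symmetric for the real inner product $(\cdot,\cdot)$. The Gabor matrix has modulus $ce^{-\Psi}$, where
$$\Psi=\tfrac12\big((1-\mathcal R)Z,Z\big).$$
Since $\bar Z=(w_-,z_+)$,
$$\begin{aligned}\mathcal E&=\min_u\big(|Z-u|^2+|\bar Z-\Pi u|^2+|u|^2-|\Pi u|^2\big)\\&=2|Z|^2-\tfrac12|Z+\mathcal RZ|^2=\tfrac12\big((1-\mathcal R)(3+\mathcal R)Z,Z\big).\end{aligned}$$
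Thus $2\Psi\le\mathcal E\le4\Psi$, which is the two-sided bound.

For general windows, expand $g$ and $\gamma$ in the packets $\pi(\cdot)\varphi$. This bounds the Gabor matrix by the convolution of $ce^{-\mathcal E/4}$ with a fixed rapidly decreasing function. The function $\mathcal E^{1/2}$ is a seminorm, and taking $v=0$ shows that it is at most the Euclidean norm. Peetre's inequality finishes the proof. $\square$

**Corollary 8.** *If $X=Y=M$, then $a\approx\det(I+G)^{-1/4}$ and $b\approx\det(I+G^\sharp)^{-1/4}$.*

*Proof.* By (2), $a^2$ is the number $c$ attached to $W=\bar K^{-1}K=H(H+G)$. So $a^{-8}\approx\det(I+(H+G)^2)$. The ordered eigenvalues of $H+G$ and of $G\ge0$ differ by at most $1$, so this is $\approx\det(I+G)^2$. For $b$, use $T^*$. $\square$

## 5. Proof of Theorem 2

Since $HA=2Q$, the matrix $G_t=G(K_t)$ is an observability Gramian:
$$G_t=4\int_0^tK_s^*(\operatorname{Re}Q)K_s\,ds. \tag{11}$$
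Also $A=2\operatorname{Im}F-2iJ\operatorname{Re}Q$, so by induction on $j$,
$$S_j=\bigcap_{i<j}\ker(\operatorname{Re}Q\,A^i). \tag{12}$$
Hence $\ker G_t=S$ for $t>0$. The space $S$ is invariant under $A$ and under conjugation, and $A=2\operatorname{Im}F$ on it. As $A$ is Hamiltonian, $S^\sigma$ and $R$ are invariant too.

**Lemma 9.** *For any square matrix $B$ and $t\ge1$,*
$$\det(I+e^{tB^*}e^{tB})\asymp t^{2\sum\lfloor m^2/4\rfloor}e^{4t\lambda_+(B)},\qquad\det\int_0^te^{sB^*}e^{sB}\,ds\asymp t^{\sum m^2}e^{4t\lambda_+(B)},$$
*where the sums run over $m\in\mathcal J(B)$.*

*Proof.* A similarity changes both determinants by bounded factors, and both are multiplicative over direct sums. So let $B$ be a single Jordan block of size $m$ with eigenvalue $\lambda$.

If $\operatorname{Re}\lambda<0$, both determinants are $\asymp1$. If $\operatorname{Re}\lambda>0$, factoring out $|\det e^{tB}|^2$ reduces the claim to the one for $-B$. If $\operatorname{Re}\lambda=0$, we may take $\lambda=0$. Then $e^{tsB}=\delta_t^{-1}e^{sB}\delta_t$, where $\delta_t=\operatorname{diag}(1,t,\dots,t^{m-1})$.

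The first determinant is the sum of the squared moduli of all minors of $e^{tB}$. A $k\times k$ minor is a monomial in $t$ of degree at most $k(m-k)$. The upper right one has exactly this degree, since it is the Wronskian of the independent functions $t^j/j!$, $m-k\le j<m$. The maximum of $k(m-k)$ is $\lfloor m^2/4\rfloor$.

The second matrix equals $t\,\delta_t\big(\int_0^1e^{sB^*}\delta_t^{-2}e^{sB}ds\big)\delta_t$. The middle factor is bounded above. It is bounded below by the Gram matrix of the functions $s^j/j!$ on $[0,1]$. So the determinant is $\asymp t^{m+m(m-1)}$. $\square$

Now take $X=Y=M$. By continuity we may assume $t\ge1$.

**The spectrum of $A$.** The forms $H$ and $G_t$ descend to $S^\sigma/R$, where $G_t$ is positive definite. An eigenvector there with imaginary eigenvalue would satisfy $v^*G_tv=v^*(K_t^*HK_t-H)v=0$. So $A$ has no imaginary eigenvalue on $S^\sigma/R$. Its spectrum on this symplectic space is symmetric about $0$.

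The chain $R\subset S\subset S+S^\sigma\subset\mathbb C^{2d}$ has successive quotients $R$, $S/R$, $S^\sigma/R$ and $\mathbb C^{2d}/R^\sigma$. On the last one, $A$ acts as $-(A|_R)^T$. Let $A_1$ be the map induced on $\mathbb C^{2d}/S$. Then
$$\lambda_+(A)=\mu+\ell+\rho_++\rho_-,\qquad\lambda_\pm(A_1)=\mu+\rho_\mp,\qquad\mathcal J(A_1)=\mathcal J(A|_R).$$

**The numbers $a$, $b$, $c$.** Theorem 4 and Lemma 9 give
$$c\asymp t^{-\nu}e^{-(\mu+\ell+\rho_++\rho_-)t}.$$
On $\mathbb C^{2d}/S$ the form $G_1$ is positive definite, and $G_k=\sum_{0\le j<k}K_j^*G_1K_j$ for integers $k$. So $G_k$ is comparable, uniformly in $k$, with $\int_0^ke^{sA_1^*}e^{sA_1}ds$. Since $G_t$ increases with $t$, Corollary 8 and Lemma 9 give
$$a\asymp t^{-\kappa}e^{-(\mu+\rho_-)t}.$$
The adjoint semigroup has symbol $\bar q$. It has the same singular space, and $A$ is replaced by $-\bar A$. Hence
$$b\asymp t^{-\kappa}e^{-(\mu+\rho_+)t}.$$

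**The numbers $n$ and $h$.** If $S\ne0$, then $h=\infty$. If $S=0$, the computation above gives $h\asymp c\asymp e^{-\mu t}$. As $c\le n\le h$ by (1), also $n\asymp e^{-\mu t}$ in this case.

In general, $\bar K_t^{-1}K_t$ is the identity on $S$. Being symplectic, it also induces the identity on $\mathbb C^{2d}/S^\sigma$. So $n$ can be computed from the map induced on $S^\sigma/R$. If this space is zero, then $n=1$ and $\mu=0$. Otherwise the induced flow has positive definite $G_t$, so it is the flow of an accretive quadratic form with trivial singular space. The case $S=0$ then gives $n\asymp e^{-\mu t}$.

Therefore $\theta\asymp t^{\nu-2\kappa}e^{\ell t}$. Substituting into Theorem 1 proves the statements on modulation spaces.

**Lebesgue spaces.** We have $E_L^*HE_L=0$ and $\ker G_t=\ker G_t^\sharp=S$. So if $S\cap\Lambda=0$, Theorem 1 applies to $K_t$ for all choices of $X$ and $Y$. In particular $e^{-t_0q^w/4}$ is bounded $L^p\to M^p$ and $M^p\to L^p$ for every $p$. By the semigroup law,
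$$C^{-1}\|e^{-(t+t_0/2)q^w}\|_{M^p\to M^r}\le\|e^{-tq^w}\|_{L^p\to L^r}\le C\|e^{-(t-t_0/2)q^w}\|_{M^p\to M^r},$$
with $C$ independent of $t\ge t_0$. $\square$

## 6. Proof of Theorem 3

The role of the filtration $(S_j)$ at short times is familiar from [HPV]. Let $\Lambda'\subset\mathbb C^{2d}$ be a subspace with $\Lambda'\cap S=0$. We claim that
$$\det(G_t|_{\Lambda'})\asymp t^{\dim\Lambda'+2\sum_{j\ge1}\dim(\Lambda'\cap S_j)}\qquad(0<t\le1). \tag{13}$$

For each $j\ge0$ choose a basis $(v_{j,i})_i$ of a complement of $\Lambda'\cap S_{j+1}$ in $\Lambda'\cap S_j$. Together these vectors form a basis of $\Lambda'$. By (12), as $t\to0$,
$$t^{-j}(\operatorname{Re}Q)^{1/2}K_{ts}v_{j,i}\longrightarrow\frac{s^j}{j!}(\operatorname{Re}Q)^{1/2}A^jv_{j,i}$$
uniformly for $s\in[0,1]$. Again by (12), the limits are linearly independent functions of $s$. By (11), the matrix of $G_t$ in the basis $t^{-j-1/2}v_{j,i}$ therefore tends to a positive definite matrix. Summing the exponents $2j+1$ gives (13).

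Taking $\Lambda'=\mathbb C^{2d}$ gives $h\asymp t^{-\Delta/4}$ when $S=0$. For $X=Y=M$, the numbers $n,a,b,c$ all tend to $1$. Theorem 1 then gives part 1.

For $X=Y=L$, apply (13) with $\Lambda'=\Lambda$ to $q$ and to $\bar q$, which have the same spaces $S_j$. This gives $a\asymp b\asymp t^{-\Delta_0/4}$. The matrix $E_L^*HK_tE_L$ is $2\pi i$ times the upper right block of $K_t$. It is invertible for $t>0$ by §2.1, so $c\asymp t^{-\omega/2}$.

Hence $\theta\asymp t^{-(\Delta_0-\omega)/2}$, and $\theta\gtrsim1$ forces $\omega\le\Delta_0$. Theorem 1 now gives part 2. $\square$

## 7. Examples and a correction

**Kramers–Fokker–Planck.** Let $q=\eta^2+v^2/4+i(v\xi-\gamma x\eta)$ on $T^*\mathbb R^2$. At $\gamma=1/4$, the value excluded in [T], $F$ is not diagonalizable. Here $S=0$ and $\mu=1/2$, so every long-time norm is $\asymp e^{-t/2}$, with no polynomial loss.

At $\gamma=0$, the space $S=R$ is the $x$-axis, and $\mu=1/2$, $\kappa=1/4$, $\nu=1/2$. For $p\le r$ the long-time norm is $\asymp t^{-\frac12(\frac1p-\frac1r)}e^{-t/2}$.

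**Dispersion that survives damping.** Let $q=\xi_1^2+2i\xi_1\xi_2$. Then $S=\{\xi_1=0\}$ is neither symplectic nor isotropic, and $R$ is the $x_1$-axis. The matrix $A$ has two nilpotent blocks of size $2$, so $\kappa=1/4$ and $\nu=1$. Hence $\|e^{-tq^w}\|_{M^p\to M^p}\asymp t^{|1/p-1/2|}$ for $t\ge1$.

**The complex harmonic oscillator.** For $q=x^2+i\xi^2$ on $T^*\mathbb R$ we have $\Delta=4$, $\Delta_0=3$ and $\omega=1$. As $t\to0$,
$$\|e^{-tq^w}\|_{L^p\to L^p}\asymp t^{-|2/p-1|},\qquad\|e^{-tq^w}\|_{L^1\to L^\infty}\asymp t^{-1/2}.$$
The general bounds of [AB] give $t^{-1}$ and $t^{-3/2}$.

**Concentration near the diagonal.** Let $S=0$. For $t\ge t_0>0$, (11) shows that $v^*G_tv$ dominates $|v|^2+|K_tv|^2$, so $\mathcal E$ dominates $|z|^2+|w|^2$. For these times, Theorem 4 recovers and strengthens the bound $Ce^{-\mu t}(1+|w-z|)^{-2N}$ of [T, Theorem 1.1].

That bound is stated in [T] uniformly for all $t\ge0$. It cannot hold uniformly as $t\to0$ when $\operatorname{Re}Q$ is singular. To see this, take a real vector $v_0\ne0$ in $\ker\operatorname{Re}Q$. Then $Av_0$ is real, and it is nonzero because $S=0$. Put $z=t^{-3/2}v_0$ and $w=z+tAz$. Choosing $v=z$ shows that $\mathcal E(w,z)=O(1)$, so the Gabor coefficient stays bounded below. Yet $|w-z|\asymp t^{-1/2}\to\infty$. The $M^p$ bounds in Theorems 1.1 and 1.2 of [T] remain true, by Theorems 2 and 3 above.

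## References

[AB] P. Alphonse, J. Bernier, *Gains of integrability and local smoothing effects for quadratic evolution equations*, arXiv:2111.11254.

[CNT] E. Cordero, F. Nicola, S. I. Trapasso, *Dispersion, spreading and sparsity of Gabor wave packets for metaplectic and Schrödinger operators*, Appl. Comput. Harmon. Anal. 55 (2021).

[F] G. B. Folland, *Harmonic Analysis in Phase Space*, Princeton University Press, 1989.

[GRT] G. Giacchi, L. Rodino, D. Tramontana, *The metaplectic semigroup and its applications to time-frequency analysis and evolution operators*, arXiv:2601.22252.

[HP] M. Hitrik, K. Pravda-Starov, *Spectra and semigroup smoothing for non-elliptic quadratic operators*, Math. Ann. 344 (2009).

[HPV] M. Hitrik, K. Pravda-Starov, J. Viola, *Short-time asymptotics of the regularizing effect for semigroups generated by quadratic operators*, arXiv:1510.01992.

[Hö] L. Hörmander, *Symplectic classification of quadratic forms, and general Mehler formulas*, Math. Z. 219 (1995).

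[Ho] R. Howe, *The oscillator semigroup*, Proc. Sympos. Pure Math. 48 (1988).

[L] E. H. Lieb, *Gaussian kernels have only Gaussian maximizers*, Invent. Math. 102 (1990).

[OPP] M. Ottobre, G. A. Pavliotis, K. Pravda-Starov, *Exponential return to equilibrium for hypoelliptic quadratic systems*, J. Funct. Anal. 262 (2012).

[SZ] Y. Sang, L. Zhao, *Boundedness and compactness of Gaussian integral operators between Fock spaces*, arXiv:2610.28279.

[T] S. I. Trapasso, *Wave packet analysis of semigroups generated by quadratic differential operators*, arXiv:2408.11130.

[V] J. Viola, *The elliptic evolution of non-self-adjoint degree-2 Hamiltonians*, arXiv:1701.00801.

[W] F. White, *$L^p$-bounds for semigroups generated by non-elliptic quadratic differential operators*, arXiv:2104.14613.
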